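\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\CW}{\mathcal{CW}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lm}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\etr}{etr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Roy's Largest Root in Colored Noise:\\ Arbitrary Signal Covariance and Arbitrary Dimensions}
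\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Signals in complex Gaussian noise of unknown covariance can be detected with the largest generalized eigenvalue of two $m\times m$ sample covariance matrices, formed from $p$ signal-plus-noise samples and $n\ge m$ noise-only samples. Chamain, Dharmawansa, Atapattu and Tellambura found its cumulative distribution function (c.d.f.) for one signal and $p\ge m$, and two limits of it with $n-m$ fixed. We treat every signal covariance and every growth regime of $(m,n,p)$. The exact c.d.f. is a Toeplitz determinant of order $n-m$. Our main theorem approximates it by a member of an explicit compact family of laws, with error $O(\min(p,n-m)^{-1/3})$ on bounded intervals, uniformly in the dimension and the covariance. The family contains the Tracy--Widom, Baik--Ben Arous--P\'ech\'e and Gaussian laws, and all of its members occur. We also find the limits when $p$ or $n-m$ stays bounded. It follows that, along any sequence of problems, the detection probability tends to one if and only if one explicit index diverges, and tends to the false alarm probability if and only if that index vanishes. For one signal, this gives the critical signal-to-noise ratio and the width of the transition in closed form.
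\end{abstract}

\section{Introduction}

A receiver that does not know its noise covariance can estimate it from noise-only samples and use the estimate to whiten its observations. The largest eigenvalue of the whitened sample covariance matrix, known as Roy's largest root, is then a natural detection statistic \cite{NS}. Its receiver operating characteristic (ROC) depends on the dimension $m$, the numbers $p$ and $n$ of signal-plus-noise and noise-only samples, and the whitened population covariance $\bS$.

Chamain \emph{et al.} \cite[Theorem 6]{CDAT} expressed the c.d.f. of this statistic as a determinant of order $n-m+1$, for $p\ge m$ and $\bS-\bI$ of rank one. They obtained its limit when $n-m$, $p-m$ and the signal-to-noise ratio (SNR) are fixed, and when $n=m$ and the SNR is proportional to $m$. The rank-one case with $p<m$ was treated later in \cite{DAES}. For general $\bS$, finite series of zonal or Jack polynomials are available \cite{Khatri,DE}.

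The asymptotic theory has been developed one regime at a time. Under the null hypothesis there are Tracy--Widom limits \cite{Johnstone,HPZ}, recently also for unbalanced sample sizes \cite{DGLM}, and hard edge limits \cite{MMM}. Under the alternative, the phase transition and the fluctuations of separated spikes are known when the dimensions grow proportionally \cite{NS,DJO,WY,XZZ,JHBL}. For a single Wishart matrix, Baik, Ben Arous and P\'ech\'e (BBP) \cite{BBP} described the transition for finitely many spikes, and general covariances have been handled under a regularity condition at the spectral edge \cite{ElK,HHN}. We know of no earlier result that covers all covariances, or that follows the detection threshold from bounded $n-m$ to $n-m$ of order $m$ and beyond.

In this paper we remove the restrictions on the rank, on the spectrum and on the relative growth of the dimensions. Theorem \ref{exact} gives the exact c.d.f. for all $\bS$ and $p$. Our main result, Theorem \ref{main}, approximates it with an error bound that depends only on $\min(p,n-m)$. Together with Theorem \ref{bounded}, it provides a limit law along a subsequence of any sequence of problems. Theorem \ref{detect} then gives necessary and sufficient conditions for the test to be consistent, and for it to have no power. For instance, if $p$ is of order $m$ and $1\ll n-m\ll m$, the critical SNR of one signal is of order $m/(n-m)$, and the relative width of the transition is $(n-m)^{-1/3}$.

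Several ingredients are borrowed. Theorem \ref{exact} is a short step from known results: it combines the complex form of the series in \cite{Khatri,DE} with Gessel's identity \cite{Gessel}. We read that series as a probability under Okounkov's Schur measure \cite{Okounkov}; for $\bS=\bI$, a duality of this kind appears in \cite{BCMS}. The steepest descent method follows \cite{BBP,ElK}. Airy kernels with infinitely many summable parameters were proposed by Borodin and P\'ech\'e \cite{BP} and constructed by Dimitrov \cite{Dimitrov}. Our parameters need only be cube summable, and the cubic term may vanish. The uniformity comes from the factorization \eqref{fprime} and from contours that descend for all of its terms at once.

Section II sets up the detection problem. Section III contains the exact and asymptotic c.d.f.s, Section IV applies them to the ROC, and Section V concludes. The longer proofs are in the appendices.

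We write $(\cdot)^\dagger$ for the conjugate transpose, $\etr(\cdot)=\exp\tr(\cdot)$, and $\ii=\sqrt{-1}$. The complex Wishart law $\CW_m(p,\bS)$ is that of $\bX\bX^\dagger$, where $\bX$ has $p$ independent $\mathcal{CN}_m(\mathbf 0,\bS)$ columns. Positive constants $c,C$ may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. For a Laurent series $\phi(z)=\sum_k\phi_kz^k$ we put
\[
\mathcal T_\alpha[\phi]=\det[\phi_{j-i}]_{i,j=1,\ldots,\alpha},\qquad \mathcal T_0[\phi]=1 .
\]

\section{Problem Formulation}

The observation is $\mathbf x=\mathbf{Hs}+\mathbf n\in\mathbb C^m$, where $\mathbf s\sim\mathcal{CN}(\mathbf 0,\bI)$ holds any number of signals, $\mathbf H$ is a fixed channel matrix, and $\mathbf n\sim\mathcal{CN}_m(\mathbf 0,\mathbf R)$ is independent noise with unknown $\mathbf R>0$. We test
\[
\mathcal H_0:\ \mathbf H=\mathbf 0\qquad\text{against}\qquad\mathcal H_1:\ \mathbf H\ne\mathbf 0
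\]
from $p\ge1$ samples of $\mathbf x$ and $n\ge m$ samples of $\mathbf n$, all independent. Multiplying every sample by $\mathbf R^{-1/2}$ does not change the generalized eigenvalues. Up to the factor $n/p$, the statistic is therefore the largest eigenvalue $\lm$ of $\bW_1\bW_2^{-1}$, where
\[
\bW_1\sim\CW_m(p,\bS),\qquad \bW_2\sim\CW_m(n,\bI)
\]
are independent and $\bS=\bI+\mathbf R^{-1/2}\mathbf{HH}^\dagger\mathbf R^{-1/2}$. Let $\sigma_1\ge\dots\ge\sigma_m$ be the eigenvalues of $\bS$, and put
\[
\alpha=n-m,\qquad N=p+\alpha,\qquad F(t;\bS)=\Pr(\lm\le t).
\]
One signal with SNR $\gamma$ corresponds to $\sigma_1=1+\gamma$ and $\sigma_2=\dots=\sigma_m=1$. With threshold $t_{\rm th}$, the false alarm and detection probabilities are
\[
P_F=1-F(t_{\rm th};\bI),\qquad P_D=1-F(t_{\rm th};\bS).
\]
Section III allows any $\bS>0$, while Section IV assumes $\bS\ge\bI$.

\section{C.D.F. of the Maximum Eigenvalue}

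\subsection{Preliminaries}

For a partition $\mu$, let $\mu'$ be its conjugate, $h_\mu$ the product of its hook lengths, and $[k]_\mu=\prod_{(i,j)\in\mu}(k+j-i)$. The Schur polynomial $s_\mu$ of a matrix is evaluated at its eigenvalues. We use the classical identities \cite{Macdonald,James,HSS}
\begin{gather}
s_\mu(1^k)=\frac{[k]_\mu}{h_\mu},\qquad \det(\bI+\bA)^k=\sum_{\mu_1\le k}s_{\mu'}(1^k)s_\mu(\bA),\label{schur1}\\
\E\, s_\mu(\bA\mathbf U\bB\mathbf U^\dagger)=\frac{s_\mu(\bA)s_\mu(\bB)}{s_\mu(1^m)},\qquad \E\, s_\mu(\bA\bW)=[k]_\mu s_\mu(\bA),\label{schur2}
\end{gather}
where $\mathbf U$ is Haar unitary, $\bW\sim\CW_m(k,\bI)$, and $\mu$ has at most $m$ parts.

\begin{defn}
For $\mathbf q\in(0,1)^m$, the Schur measure with parameters $(1^p,\mathbf q)$ gives the partition $\mu$ the probability $\prod_i(1-q_i)^p\,s_\mu(1^p)s_\mu(\mathbf q)$.
\end{defn}

Gessel's identity \cite{Gessel}, in its dual form, states that
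\begin{equation}\label{gessel}
\sum_{\mu_1\le\alpha}s_\mu(1^p)s_\mu(\mathbf q)=\mathcal T_\alpha\Big[(1+1/z)^p\prod_i(1+q_iz)\Big].
\end{equation}
Okounkov's theorem \cite{Okounkov} states that, under the Schur measure, $\{\mu_i-i\}_{i\ge1}$ is a determinantal process on $\mathbb Z$ with kernel
\begin{equation}\label{kernel}
K(i,j)=\oint\!\!\oint\frac{J(z)}{J(w)}\frac{z^{-i-1}w^{j}}{z-w}\frac{\dd z\,\dd w}{(2\pi\ii)^2},\qquad J(z)=\frac{(1-1/z)^p}{\prod_l(1-q_lz)},
\end{equation}
the contours being circles with $1<|w|<|z|<1/\max_lq_l$.

\begin{lem}\label{basic}
Let $\bZ$ be $m\times p$ with independent $\mathcal{CN}(0,1)$ entries, and let $\bV\sim\CW_p(N,\bI)$ be independent of $\bZ$. Then $\lm$ has the law of $\lm(\bV^{-1}\bZ^\dagger\bS\bZ)$. Moreover, $F(t;\bS)$ is nonincreasing in each $\sigma_i$ and log-concave in $t$.
\end{lem}

\emph{Proof:} If $\bW\sim\CW_k(\nu,\bI)$ with $\nu\ge k$, and $\bB$ is $k\times l$ of rank $l$, then $(\bB^\dagger\bW^{-1}\bB)^{-1}\sim\CW_l(\nu-k+l,(\bB^\dagger\bB)^{-1})$. This is the complex form of \cite[Theorem 3.2.11]{Muirhead}. Put $\bX=\bS^{1/2}\bZ$, and apply it to $(\bW_2,\bX)$ if $p\le m$ and to $(\bV,\bX^\dagger)$ if $p>m$. This gives the representation, and hence the monotonicity. Next, $\lm\le t$ holds exactly when $\left(\begin{smallmatrix}\bW_2&\bX\\ \bX^\dagger&t\bI\end{smallmatrix}\right)\ge0$, which is a convex condition on $(\bW_2,\bX,t)$. The densities of $\bW_2$ and $\bX$ are log-concave, and marginals of log-concave functions are log-concave \cite{Prekopa}. \hfill$\blacksquare$

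\subsection{Finite Dimensional Analysis of the C.D.F.}

\begin{thm}\label{exact}
Let $n\ge m\ge1$, $p\ge1$, $\bS>0$ and $t>0$, and put $q_i=\sigma_i/(\sigma_i+t)$. Then
\begin{equation}\label{toeplitz}
F(t;\bS)=\Pr(\mu_1\le\alpha)=\prod_{i=1}^m(1-q_i)^p\;\mathcal T_\alpha\Big[(1+1/z)^p\prod_{i=1}^m(1+q_iz)\Big],
\end{equation}
where $\mu$ follows the Schur measure with parameters $(1^p,\mathbf q)$.
\end{thm}

\emph{Proof:} See Appendix \ref{appExact}.

The entries of the determinant are $\phi_k=\sum_l\binom pl e_{l+k}(\mathbf q)$, where $e_j$ is the elementary symmetric polynomial. Repeated eigenvalues need no limiting procedure, and the order is $\alpha$ whatever the number of signals. For $\alpha=0$ we get $F(t;\bS)=\det(\bI+\bS/t)^{-p}$.

\subsection{Asymptotic Analysis of the C.D.F.}

We first define the center and the scale. Let $\alpha\ge1$ and $M=p\alpha/N$, so that $\frac12\min(p,\alpha)\le M\le\min(p,\alpha)$. Put
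\begin{equation}\label{Tdef}
A(u)=\sum_{i=1}^m\frac{\sigma_iu}{1-\sigma_iu},\qquad T(u)=\frac{p+A(u)}{u\,(\alpha-A(u))},\qquad t_*=\min_u T(u)=T(u_*).
\end{equation}
The domain of $T$ is the interval on which $0<\sigma_1u<1$ and $A(u)<\alpha$, and $T$ tends to infinity at both of its ends. Define
\begin{gather*}
a_i=\frac{\sigma_iu_*}{1-\sigma_iu_*},\qquad A_k=\sum_ia_i^k,\qquad \tau=\frac{t_*u_*}{1+t_*u_*},\qquad \beta_i=a_i(a_i+1)(a_i+\tau),\\
\kappa=\Big(\sum_i\beta_i\Big)^{1/3},\qquad \delta=\frac{\kappa}{A_1+A_2},\\
f(\xi)=p\ln(1+\xi)-N\ln(1+\tau\xi)-\sum_i\ln(1-a_i\xi).
\end{gather*}

\begin{lem}\label{saddle}
The minimizer $u_*$ is unique, $N\tau=p+A_1$, $N\tau(1-\tau)=A_1+A_2$, and
\begin{equation}\label{fprime}
f'(\xi)=\frac{\xi^2}{(1+\xi)(1+\tau\xi)}\sum_{i=1}^m\frac{\beta_i}{1-a_i\xi}.
\end{equation}
Furthermore,
\begin{equation}\label{sizes}
A_2\le M,\qquad \sum_i\frac{\beta_i}{1+a_i}\in\Big[\frac M2,M\Big],\qquad \Big(\frac M2\Big)^{1/3}\le\kappa\le2\sqrt M,\qquad \delta\le\frac8\kappa .
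\end{equation}
\end{lem}

\emph{Proof:} For $u=u_*(1+\xi)$ we have
\begin{equation}\label{fT}
(1+\xi)f'(\xi)=p+A(u)-\frac{Nt_*u}{1+t_*u},\qquad p+A(u)=\frac{NT(u)u}{1+T(u)u}.
\end{equation}
So $f'$ vanishes at $0$ and is nonnegative nearby. The equations $f'(0)=f''(0)=0$ read $N\tau=p+A_1$ and $N\tau^2=p-A_2$. The rational function $(1+\xi)(1+\tau\xi)f'(\xi)/\xi^2$ vanishes at infinity and has poles only at the points $1/a_i$. Its partial fraction expansion is \eqref{fprime}, which with \eqref{fT} shows that $T(u)>t_*$ for $u\ne u_*$.

The two equations give $p/N<\tau<\sqrt{p/N}$, and hence
\[
\sum_i\frac{\beta_i}{1+a_i}=A_2+\tau A_1=p(1-\tau)\in[M/2,M].
\]
Thus $\kappa^3=A_3+\tau A_2+p(1-\tau)$ lies between $M/2$ and $M^{3/2}+2M\le8M^{3/2}$. Finally, $A_1+A_2\ge M/2\ge\kappa^2/8$. \hfill$\blacksquare$

We next define the limit laws. For a function $G$ and disjoint contours $\Gamma_\pm$, write
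\begin{equation}\label{series}
\mathcal D_\vartheta[G]=1+\sum_{k\ge1}\frac{(-\vartheta)^k}{(k!)^2}\int_{\Gamma_+^k}\int_{\Gamma_-^k}\det\Big[\frac1{z_i-w_j}\Big]_{i,j\le k}^2\ \prod_{j=1}^k\frac{G(z_j)}{G(w_j)}\frac{\dd w_j\,\dd z_j}{(2\pi\ii)^2}.
\end{equation}
Unless stated otherwise, $\Gamma_+$ consists of the rays $\arg\zeta=\pm\pi/5$, $|\zeta|\ge\frac12$, joined by the arc of $|\zeta|=\frac12$ through $\frac12$. Likewise $\Gamma_-$ consists of the rays $\arg\zeta=\pm2\pi/3$, $|\zeta|\ge\frac12$, joined by the arc through $-\frac12$. Both are oriented upward.

\begin{defn}
Let $\mathcal B$ be the set of sequences $b_1\ge b_2\ge\dots\ge0$ with $\sum_ib_i^3\le1$. It is compact under coordinatewise convergence. For $\bb\in\mathcal B$, put
\[
\Phi_\bb(\zeta)=\exp\Big(\Big(1-\sum_ib_i^3\Big)\frac{\zeta^3}3\Big)\prod_{i\ge1}\frac{e^{-b_i\zeta-b_i^2\zeta^2/2}}{1-b_i\zeta},\qquad \cF_\bb(x)=\mathcal D_1\big[\Phi_\bb(\zeta)e^{-x\zeta}\big].
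\]
The \emph{shape} of the problem $(m,n,p,\bS)$ is $\bb=(a_1/\kappa,\ldots,a_m/\kappa,0,\ldots)\in\mathcal B$.
\end{defn}

\begin{thm}\label{main}
\begin{enumerate}
\item For each $L>0$ there is a constant $C_L$, depending only on $L$, such that for all $n>m\ge1$, $p\ge1$ and $\bS>0$, with shape $\bb$,
\begin{equation}\label{rate}
\sup_{|x|\le L}\Big|\Pr\Big(\frac{\lm-t_*}{\delta\,t_*}\le x\Big)-\cF_\bb(x)\Big|\le\frac{C_L}{\kappa}\le\frac{2C_L}{\min(p,n-m)^{1/3}} .
\end{equation}
\item Each $\cF_\bb$, $\bb\in\mathcal B$, is an analytic, strictly increasing c.d.f. on $\mathbb R$. The map $\bb\mapsto\cF_\bb$ is continuous in the supremum norm, and the family is tight.
\item As $\min(p,n-m)\to\infty$, the difference in \eqref{rate} tends to zero uniformly in $x\in\mathbb R$, $m$ and $\bS$. The possible limit laws of $(\lm-t_*)/(\delta t_*)$ in this regime are exactly the $\cF_\bb$, $\bb\in\mathcal B$.
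\end{enumerate}
\end{thm}

\emph{Proof:} See Appendices \ref{appMain} and \ref{appLaws}.

\begin{rk}
For $\bb=\mathbf 0$, \eqref{series} is the Fredholm series of the Airy kernel, so $\cF_{\mathbf 0}$ is the unitary Tracy--Widom law. That law is therefore the limit whenever $M\to\infty$ and $a_1/\kappa\to0$. Under $\mathcal H_0$ we have $a_1/\kappa\le m^{-1/3}$, so $\min(m,p,n-m)\to\infty$ is enough. The shapes $(b_1,0,\ldots)$ with $0<b_1<1$ give rescaled BBP laws, and $b_1=1$ gives the normal law with mean $-2$ and variance $1$.
\end{rk}

\begin{rk}
Since $C_L$ does not depend on $n$, we may let $n\to\infty$ with $m,p,\bS$ fixed. Then $n\lm\to\lm(\bW_1)$ in law, $nt_*\to\min_u(p+A(u))/u$, $\tau\to0$, $A_2\to p$ and $M\to p$. So \eqref{rate} also holds for complex Wishart matrices, with no regularity condition on $\bS$.
\end{rk}

It remains to treat bounded $p$ or $\alpha$. Put $\omega_i=\sigma_i/\tr\bS$, with $\omega_i=0$ for $i>m$.

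\begin{thm}\label{bounded}
Consider a sequence of problems in which $\omega_i\to\varpi_i$ for each $i\ge1$, and put $\varpi_0=1-\sum_{i\ge1}\varpi_i$.
\begin{enumerate}
\item If $\alpha\ge0$ is fixed and $p\to\infty$, then for $x>0$
\[
F(xp\tr\bS;\bS)\to e^{-1/x}\,\mathcal T_\alpha\Big[e^{1/z+\varpi_0z/x}\prod_{i\ge1}\Big(1+\frac{\varpi_iz}x\Big)\Big].
\]
\item If $\alpha\ge0$ and $p$ are fixed, then for $x>0$
\[
F(x\tr\bS;\bS)\to \frac{e^{-p\varpi_0/x}}{\prod_{i\ge1}(1+\varpi_i/x)^p}\,\mathcal T_\alpha\Big[\Big(1+\frac1z\Big)^pe^{\varpi_0z/x}\prod_{i\ge1}\Big(1+\frac{\varpi_iz}{x+\varpi_i}\Big)\Big].
\]
\item Let $p$ be fixed and $\alpha\to\infty$. Put $\epsilon=(\sum_i\omega_i^2+1/N)^{1/2}$, and suppose that $\omega_i/\epsilon\to d_i$ for each $i$. Then, in law,
\[
\frac1\epsilon\Big(\frac{N\lm}{\tr\bS}-1\Big)\to\lm\Big(\sum_id_i(\mathbf g_i\mathbf g_i^\dagger-\bI)+\Big(1-\sum_id_i^2\Big)^{1/2}\mathbf G\Big).
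\]
Here $\mathbf g_i\sim\mathcal{CN}_p(\mathbf 0,\bI)$, $\mathbf G$ is a $p\times p$ Gaussian unitary ensemble matrix with entries of unit variance, and all are independent.
\end{enumerate}
The limits in 1) and 2) are analytic c.d.f.s on $(0,\infty)$.
\end{thm}

\emph{Proof:} See Appendix \ref{appBounded}.

Every sequence of problems has a subsequence covered by Theorem \ref{main} or Theorem \ref{bounded}. The matrices in 3) belong to the class studied in \cite{OV}, and finitely many spikes at the hard edge of a single Wishart matrix were studied in \cite{RR}.

Part 1) and the generating function of the modified Bessel functions $\mathcal I_k$ give the following.

\begin{cor}\label{bessel}
For one signal, let $\alpha$ be fixed, let $m,p\to\infty$ at any rates, and let $\gamma/m\to\theta\in[0,\infty)$. Then
\[
F(mpx;\bS)\to e^{-(1+\theta)/x}\det\Big[\mathcal I_{j-i}\Big(\frac2{\sqrt x}\Big)+\frac\theta{\sqrt x}\,\mathcal I_{j-i-1}\Big(\frac2{\sqrt x}\Big)\Big]_{i,j=1,\ldots,\alpha}.
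\]
\end{cor}

The cases $\theta=0$ and $\alpha=0$ contain Theorems 10 and 11 of \cite{CDAT}. Since the limit depends on $\alpha$, the condition $m/n\to1$ in the latter theorem has to be read as $n=m$, as in its proof.

\section{ROC of the Maximum Eigenvalue}

From now on $\bS\ge\bI$, and $\bar\gamma=\tr(\bS-\bI)/m$ is the SNR per dimension.

\subsection{Finite Dimensional Analysis}

Theorem \ref{exact} gives the ROC in parametric form. When $n=m$ the threshold can be eliminated, and for any number of signals
\[
P_D=1-(1-P_F)\prod_{i=1}^m\Big(1+(\sigma_i-1)\big[1-(1-P_F)^{1/(mp)}\big]\Big)^{-p}.
\]
For general $n$, the next lemma compares the two hypotheses through $\bar\gamma$ alone.

\begin{lem}\label{compare}
For $t>0$ and $0<\varepsilon<1/4$,
\begin{align}
F(t;\bS)&\le4\varepsilon F(t;\bI)+(1-4\varepsilon)F\big(t/(1+\varepsilon^2\bar\gamma);\bI\big),\label{c1}\\
F(t;\bS)&\ge(1-\varepsilon)F\big(t/(1+p\bar\gamma/\varepsilon);\bI\big),\label{c2}\\
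F(t;\bS)&\ge e^{-mp\bar\gamma/t}F(t;\bI).\label{c3}
\end{align}
\end{lem}

\emph{Proof:} Assume $\bar\gamma>0$. By Lemma \ref{basic} we may take $\lm=\lm(\bS\bY)$, where $\bY=\bZ\bV^{-1}\bZ^\dagger$ is unitarily invariant and has rank at most $p$. Let $\lambda_0$ be the largest eigenvalue of $\bY$. Its eigenvector can be written as $\mathbf v=\mathbf g/\|\mathbf g\|$, with $\mathbf g\sim\mathcal{CN}_m(\mathbf 0,\bI)$ independent of the eigenvalues. Then
\[
\lambda_0\,\mathbf v^\dagger\bS\mathbf v\le\lm\le\lambda_0+\tr((\bS-\bI)\bY).
\]
For weights $y_i\ge0$ with sum one, the exponential Markov inequality gives
\begin{equation}\label{smallball}
\Pr\Big(\sum_iy_i|g_i|^2\le\varepsilon\Big)\le e\prod_i(1+y_i/\varepsilon)^{-1}\le e\varepsilon .
\end{equation}
Also $\Pr(\|\mathbf g\|^2>m/\varepsilon)\le\varepsilon$. So $\mathbf v^\dagger\bS\mathbf v\ge1+\varepsilon^2\bar\gamma$ with probability at least $1-4\varepsilon$, which proves \eqref{c1}. Given the eigenvalues of $\bY$, the mean of $\tr((\bS-\bI)\bY)$ is $\bar\gamma\tr\bY\le p\bar\gamma\lambda_0$, so Markov's inequality proves \eqref{c2}. Finally, the sum \eqref{gessel} is nondecreasing in $\mathbf q$. Hence $F(t;\bS)/F(t;\bI)\ge\prod_i\big((1+t)/(\sigma_i+t)\big)^p$, which implies \eqref{c3}. \hfill$\blacksquare$

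\subsection{Asymptotic Analysis}

A subscript $0$ marks the quantities of Section III-C computed for $\bS=\bI$. Thus $t_0$ and $u_0$ are the null values of $t_*$ and $u_*$, and $a_0$ is the common value of the $a_i$. \emph{When $n=m$, the deterministic quantities of this subsection are computed with $n=m+1$.} By Lemma \ref{saddle}, $(p+ma_0)^2=N(p-ma_0^2)$. Solving this equation and using \eqref{sizes} gives
\begin{equation}\label{gammac}
\gamma_c:=\frac1{a_0}=\frac{m+\sqrt{mn(n+p-m)/p}}{n-m},\qquad u_0=\frac1{1+\gamma_c},\qquad \kappa_0^3\asymp M\,\frac{1+\gamma_c}{\gamma_c}.
\end{equation}
We define the \emph{detection index}
\[
\Lambda=\frac{t_*-t_0}{\delta_0t_0}\ge0 .
\]
Computing it requires only the scalar minimization \eqref{Tdef}.

\begin{thm}\label{detect}
Fix $P_F\in(0,1)$. Along any sequence of problems with $n\ge m\ge1$, $p\ge1$ and $\bS\ge\bI$,
\[
P_D\to1\iff\Lambda\to\infty,\qquad\qquad P_D\to P_F\iff\Lambda\to0 .
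\]
If $\min(p,\alpha)$ stays bounded, $\Lambda$ may be replaced by $\tr(\bS-\bI)\sqrt{(\alpha+1)/(mn)}$.
\end{thm}

\emph{Proof:} See Appendix \ref{appDetect}.

For one signal the criterion is explicit. For $h>0$, put $\varrho=(1+h^3)^{1/3}$ and
\begin{equation}\label{bbp}
B(x;h)=\cF_{(h/\varrho,0,\ldots)}\Big(\frac{x-h-h^4/4}{\varrho}\Big),
\end{equation}
which is a parametrization of the rank-one BBP law.

\begin{cor}\label{one}
Fix $P_F\in(0,1)$. Consider any sequence of problems with one signal of SNR $\gamma>0$, and put $\Delta=\big(\gamma_c(1+\gamma_c)^2/M\big)^{1/3}$. Then
\[
P_D\to1\iff\frac{\gamma-\gamma_c}{\Delta}\to+\infty,\qquad\qquad P_D\to P_F\iff\frac{\gamma_c}{\gamma}\cdot\frac{\gamma_c-\gamma}{\Delta}\to+\infty .
\]
If $\min(m,p,\alpha)\to\infty$ and $\kappa_0(\gamma_c-\gamma)/(1+\gamma)\to1/h-h^2/2$ for some $h>0$, then
\[
P_D\to1-B\big(\cF_{\mathbf 0}^{-1}(1-P_F);h\big).
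\]
\end{cor}

\emph{Proof:} See Appendix \ref{appDetect}.

Under proportional growth with $\lim m/n<1$, $\gamma_c$ converges to the known threshold \cite{NS,WY}. Corollary \ref{one} shows that the same expression governs every regime. If $p\asymp m$ and $\alpha=o(m)$, then $\gamma_c\asymp m/(\alpha+1)$ and $\Delta/\gamma_c\asymp(\alpha+1)^{-1/3}$. In that setting an SNR of order $m$, as in the Rayleigh fading example of \cite{CDAT}, gives $P_D\to1$ if and only if $n-m\to\infty$, however slowly.

These results concern the largest root test. Tests that use all the eigenvalues can have power below $\gamma_c$ \cite{JO}.

\section{Conclusion}

We have found the limit laws of Roy's largest root for complex Gaussian data with $n\ge m$, with no assumption on the signal covariance or on the growth of the dimensions. One deterministic index decides whether the test is consistent, powerless, or in between. We do not claim that the rate in \eqref{rate} is optimal, and better rates are known in some null regimes \cite{Johnstone,DGLM}. Real or non-Gaussian data, and the singular case $n<m$, are not covered.

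\appendices

\section{Proof of the Exact C.D.F.}\label{appExact}

We first show that, for $\mu_1\le\alpha$,
\begin{equation}\label{invmom}
\E\,s_\mu(\bA\bW_2^{-1})=s_\mu(\bA)/[\alpha]_{\mu'} .
\end{equation}
By \eqref{schur2} it suffices to take $\bA=\bI$. Put $\tilde\mu_i=\alpha-\mu_{m+1-i}$, so that $\det(\bW)^\alpha s_\mu(\bW^{-1})=s_{\tilde\mu}(\bW)$. The density of $\bW_2$ is proportional to $\det(\bW)^\alpha\etr(-\bW)$. Hence, with $\bW\sim\CW_m(m,\bI)$,
\[
\E\,s_\mu(\bW_2^{-1})=\frac{\E\,s_{\tilde\mu}(\bW)}{\E\det(\bW)^\alpha}=s_\mu(1^m)\frac{[m]_{\tilde\mu}}{[m]_{(\alpha^m)}}=\frac{s_\mu(1^m)}{\prod_{(i,j)\in\mu}(\alpha+i-j)},
\]
which is \eqref{invmom}.

For $\bA\ge0$, translate the variable in the density of $\bW_2$ by $\bA$. With \eqref{schur1} and \eqref{invmom}, this gives
\[
\Pr(\bW_2\ge\bA)=\etr(-\bA)\,\E\det(\bI+\bA\bW_2^{-1})^\alpha=\etr(-\bA)\sum_{\mu_1\le\alpha}\frac{s_\mu(\bA)}{h_\mu}.
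\]
Now take $\bA=\bW_1/t$ and average over $\bW_1$. The weight $\etr(-\bA)$ has mean $\prod_i(1-q_i)^p$, and it tilts the law of $\bA$ to $\CW_m(p,\bS(\bS+t\bI)^{-1})$. By \eqref{schur2},
\[
F(t;\bS)=\prod_i(1-q_i)^p\sum_{\mu_1\le\alpha}\frac{[p]_\mu}{h_\mu}s_\mu(\mathbf q).
\]
Theorem \ref{exact} follows from \eqref{schur1} and \eqref{gessel}.

\section{Proof of the Uniform Approximation}\label{appMain}

Here $|x|\le L$, $t=t_*(1+\delta x)$, and constants depend only on $L$.

\emph{Step 1: Bounds on the series.} Suppose that $|z-w|\ge c(1+|z|)$ for $z$ on the first contour and $w$ on the second. By Hadamard's inequality, the squared determinant in \eqref{series} is at most $(Ck)^k\prod_j(1+|z_j|)^{-2}$. Give the measures $G(z)\,\dd z$ and $G(w)^{-1}\dd w$ the norms
\begin{equation}\label{norms}
\int\frac{|G(z)|}{(1+|z|)^2}|\dd z|,\qquad\int\frac{|\dd w|}{|G(w)|}.
\end{equation}
The $k$th term of \eqref{series} is $k$-linear in each measure, and $\sum_k(Ck)^k/(k!)^2<\infty$ for every $C$. So, for $\vartheta\in[0,1]$, the series is a bounded Lipschitz function of the two measures on sets where their norms are bounded.

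On a ray $\zeta=re^{\ii\theta}$,
\[
\frac{\dd}{\dd r}\ln|\Phi_\bb|=r^2\Big[\Big(1-\sum_ib_i^3\Big)\cos3\theta+\sum_ib_i^3\,\frac{\cos3\theta-b_ir\cos2\theta}{|1-b_i\zeta|^2}\Big].
\]
Since $b_i\le1$, this is at most $-cr^2/(1+r)$ for $\theta=\pi/5$, and at least $cr^2/(1+r)$ for $\theta=2\pi/3$. Also $|\ln\Phi_\bb|\le C$ on $|\zeta|\le\frac12$. Thus
\begin{equation}\label{gauss}
|\Phi_\bb(\zeta)|^{\pm1}\le Ce^{-c|\zeta|^2}\quad\text{on }\Gamma_\pm,\text{ uniformly in }\bb\in\mathcal B .
\end{equation}
In particular $\cF_\bb$ is well defined, and $|\cF_\bb(x)|\le C$. Because $\kappa\le2\sqrt M$, it suffices to prove \eqref{rate} when $M$ exceeds a large constant.

\emph{Step 2: An exact series.} Let $\mathcal N=\#\{i:\mu_i-i\ge\alpha\}$ under the Schur measure of Theorem \ref{exact}. Then $F(t;\bS)=\Pr(\mathcal N=0)$, and
\[
\E(1-\vartheta)^{\mathcal N}=\sum_{k\ge0}\frac{(-\vartheta)^k}{k!}\sum_{l_1,\ldots,l_k\ge\alpha}\det[K(l_i,l_j)].
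\]
Insert \eqref{kernel}, sum the geometric series in $l_1,\ldots,l_k$, and symmetrize in the $w$ variables. The result is \eqref{series} for the function $z^{-\alpha}J(z)$, on the circles of \eqref{kernel}.

The series is unchanged by affine substitutions, and by multiplying the function by a constant. Substitute $z=1+tu$, with $u=u_*(1+\xi)$ and $\xi=\zeta/\kappa$. Then $z^{-\alpha}J(z)$ is proportional to $u^p(1+tu)^{-N}\prod_i(1-\sigma_iu)^{-1}$. Since $N\tau(1-\tau)\delta=\kappa$, it is also proportional to
\begin{equation}\label{Gdef}
G=e^{f(\xi)}\Big(1+\frac{x'\kappa\eta}N\Big)^{-N},\qquad\eta=\frac\xi{1+\tau\xi},\qquad x'=\frac x{1+\tau\delta x}=x+O(1/\kappa).
\end{equation}
In the $\xi$ plane, the only pole of $1/G$ is $-1$. The poles of $G$ are one negative point and the points $1/a_i\ge1/\kappa$, and $G$ vanishes at infinity. We may therefore move the first contour to an upward curve in the right half plane that has all the $1/a_i$ on its right. We may move the second to a positively oriented loop around $-1$ in the left half plane.

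Let $r_0=1/10$. For $|\xi|\le r_0$, we let the two contours coincide with $\Gamma_\pm/\kappa$. Steps 4 and 5 continue them. All contours are symmetric about the real axis, so we work in the upper half plane.

\emph{Step 3: The central parts.} Write $\xi=re^{\ii\theta}$ and $\psi=\arg(1+\xi)+\arg(1+\tau\xi)\in[0,2\theta]$. Along a curve with arclength $\ell$ and unit tangent $e^{\ii\varphi}$, \eqref{fprime} gives
\begin{equation}\label{descent}
\frac{\dd\re f}{\dd\ell}=\sum_i\beta_i\frac{\re(\xi\Omega)-a_ir^2\re\Omega}{|1-a_i\xi|^2},\qquad\Omega=\frac{\xi e^{\ii\varphi}}{(1+\xi)(1+\tau\xi)},
\end{equation}
where $\arg\Omega=\theta+\varphi-\psi$. If $\re\Omega$ and $\re(\xi\Omega)$ have opposite signs, all the terms have the same sign, whatever $\bS$ is.

On the rays with $r\le r_0$, we have $\varphi=\theta$ and $\psi\le2\arcsin r_0<0.21$. For $\theta=\pi/5$ it follows that $\re\Omega\ge cr$ and $\re(\xi\Omega)\le-cr^2$. For $\theta=2\pi/3$ it follows that $\re\Omega\le-cr$ and $\re(\xi\Omega)\ge cr^2$. So, in the directions of $\Gamma_\pm$,
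\[
\mp\frac{\dd\re f}{\dd r}\ge cr^2\sum_i\frac{\beta_i}{1+a_ir}\ge cr^2\max\Big(\frac{\kappa^3}{1+\kappa r},\frac M2\Big),
\]
by $a_i\le\kappa$ and \eqref{sizes}. The second factor of $G$ in \eqref{Gdef} is $e^{O(|\zeta|)}$, and $|\zeta|\le r_0\kappa=O(\sqrt M)$. Hence $|G|^{\pm1}\le Ce^{-c|\zeta|^2}$ on the central parts. At their ends $r=r_0$, we have $\mp\re f\ge cM$ and $|G|^{\pm1}\le e^{-cM}$.

To compare $G$ with $\Phi_\bb$, use $f'(0)=f''(0)=0$ to write
\[
f'(\xi)=\xi^2\Big[\frac{\kappa^3-A_3+\tau A_2\xi}{(1+\xi)(1+\tau\xi)}+\sum_i\frac{a_i^3}{1-a_i\xi}\Big].
\]
Both $\kappa^3-A_3$ and $\tau A_2$ lie in $[0,\kappa^3]$. So the first fraction is $\kappa^3-A_3+O(\kappa^3|\xi|)$ for $|\xi|\le r_0$, and $f(\zeta/\kappa)=\ln\Phi_\bb(\zeta)+O(|\zeta|^4/\kappa)$. Since $N\ge M\ge\kappa^2/4$, we get
\[
\ln G=\ln\Phi_\bb(\zeta)-x\zeta+O\big((1+|\zeta|^4)/\kappa\big).
\]
Now apply $|e^X-e^Y|\le|X-Y|\max(|e^X|,|e^Y|)$ and the Gaussian bounds. On the central parts, $G^{\pm1}$ and $(\Phi_\bb e^{-x\zeta})^{\pm1}$ differ by $O(1/\kappa)$ in $L^1(|\dd\zeta|)$.

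\emph{Step 4: The rest of the first contour.} For $r\ge r_0$, follow the curve $\theta=\theta(r)$ defined by
\[
r\theta'(r)=\tan\chi,\qquad\chi=\frac\pi2-\frac{5\theta}2+\frac{3\psi}4,\qquad\theta(r_0)=\frac\pi5 .
\]
Initially $\chi>0$. At a first zero of $\chi$ we would have $\theta'=0$, and so $\chi'=\frac34\partial_r\psi>0$, which is impossible. Thus $\theta$ increases, and $\psi\le2\theta$ gives $0<\chi\le\pi/2-\theta\le3\pi/10$. The curve therefore exists for all $r\ge r_0$, with $\pi/5\le\theta<\pi/2$ and $\dd\ell\asymp\dd r$.

Its tangent angle is $\varphi=\theta+\chi$, so that
\[
\arg\Omega=\frac\pi2-\frac{2\theta+\psi}4,\qquad\arg(\xi\Omega)=\frac\pi2+\frac{2\theta-\psi}4 .
\]
Moreover $\pi\ge2\theta-\psi\ge\theta-\arg(1+\tau\xi)\ge\sin\theta/|1+\tau\xi|$. Hence $\re\Omega\ge c|\Omega|$ and $\re(\xi\Omega)\le-cr|\Omega|/(1+\tau r)$. By \eqref{descent}, \eqref{sizes} and $1+a_ir\le(1+a_i)(1+r)$,
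\[
\frac{\dd\re f}{\dd\ell}\le-\frac{cr^2}{(1+r)(1+\tau r)^2}\sum_i\frac{\beta_i}{1+a_ir}\le-\frac{cM}{(1+\tau r)^2}.
\]
Integrating and using the bound at $r_0$, we obtain $\re f\le-cMr/(1+\tau r)\le-cM|\eta|$.

On this curve $c\le|\eta|\le1/\tau$, so $|x'\kappa\eta/N|\le|x'|\delta\le\frac12$. The second factor of $G$ is then at most $e^{C\kappa|\eta|}$ in modulus. As $\kappa\le2\sqrt M$, we conclude that $|G|\le e^{-cM}$. This part contributes $O(e^{-cM})$ to the first norm in \eqref{norms}.

\emph{Step 5: The rest of the second contour.} From $\xi_1=r_0e^{2\pi\ii/3}$, follow the circle $|1+\xi|=|1+\xi_1|=\sqrt{0.91}$ counterclockwise. On it $u=|u|e^{\ii\upsilon}$ with $|u|$ constant, and
\[
\frac{\dd\ln|G|}{\dd\upsilon}=|u|\sin\upsilon\Big[\frac{Nt}{|1+tu|^2}-\sum_i\frac{\sigma_i}{|1-\sigma_iu|^2}\Big].
\]
The bracket increases with $\upsilon\in(0,\pi)$. At $\xi_1$ we have $\arg\Omega=7\pi/6-\arg(1+\tau\xi_1)$, so $\re\Omega\le-c$ and $\re(\xi_1\Omega)\ge c$. By \eqref{descent}, $\dd\re f/\dd\ell\ge cM$ there, while the second factor of $G$ has logarithmic derivative $O(\kappa)=O(\sqrt M)$. The bracket is thus positive at $\xi_1$, and hence on the rest of the upper arc. So $1/|G|\le e^{-cM}$ on the arc, whose length in the $\zeta$ plane is $O(\sqrt M)$.

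\emph{Step 6: Conclusion.} In the $\zeta$ plane, all the contours lie in $|\zeta|\ge\frac12$. The first contour and $\Gamma_+$ lie in $|\arg\zeta|\le\pi/2$. The second contour and $\Gamma_-$ lie in $|\arg\zeta|\ge\pi-\arcsin\sqrt{0.91}$. So Step 1 applies on the unions of the corresponding contours. By \eqref{gauss}, the parts of $\Gamma_\pm$ with $|\zeta|>r_0\kappa$ contribute $O(e^{-c\kappa^2})$. Altogether,
\begin{equation}\label{genfun}
\big|\E(1-\vartheta)^{\mathcal N}-\mathcal D_\vartheta[\Phi_\bb e^{-x\zeta}]\big|\le C/\kappa,\qquad0\le\vartheta\le1 .
\end{equation}
Taking $\vartheta=1$ proves \eqref{rate}, since $\kappa^3\ge\min(p,\alpha)/4$.

\section{Proof of the Properties of the Limit Laws}\label{appLaws}

\emph{Continuity.} We can write $\Phi_\bb(\zeta)$ as $e^{\zeta^3/3}$ times a product whose $i$th factor is $1+O(b_i^4)$ for fixed $\zeta\in\Gamma_\pm$. Since $b_i^4\le i^{-4/3}$, it is continuous in $\bb$. By \eqref{gauss} and Step 1 above, $\cF_\bb(x)$ is entire in $x$ and continuous in $(\bb,x)$. It tends to $1$ as $x\to+\infty$, because $\pm\re\zeta\ge c$ on $\Gamma_\pm$.

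\emph{Every shape is a limit.} Sequences with finitely many nonzero terms and $\sum_ib_i^3=1$ are dense in $\mathcal B$: truncate, and append many small equal terms. Take such a sequence, with $m$ nonzero terms, and let $p=\alpha\to\infty$. Choose $R>0$ such that $a_i=Rb_i$ satisfy $(p+A_1)^2=N(p-A_2)$, and put $\sigma_i=a_i/(1+a_i)$. With $\tau=(p+A_1)/N<1$ we then have $f'(0)=f''(0)=0$, so the proof of Lemma \ref{saddle} shows that $u_*=1$. The equation for $R$ forces $R\to\infty$, and so $a_i/\kappa\to b_i$. By a diagonal argument, every $\bb\in\mathcal B$ is a limit of shapes of problems with $M\to\infty$.

By \eqref{rate} and Lemma \ref{basic}, each $\cF_\bb$ is therefore nondecreasing and log-concave, with values in $[0,1]$. Such a function tends to $0$ at $-\infty$ unless it is constant.

\emph{$\cF_\bb$ is not constant.} Otherwise $\cF_\bb\equiv1$. Along problems with $M\to\infty$ whose shapes tend to $\bb$, we then have $\Pr(\mathcal N=0)\to1$ for every $x$. By \eqref{genfun}, $\mathcal D_\vartheta[\Phi_\bb e^{-x\zeta}]=1$ for all $\vartheta\in[0,1]$. So the term $k=1$ of \eqref{series} vanishes for all $x$. Differentiating it twice in $x$ gives
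\[
\int_{\Gamma_+}\Phi_\bb(z)e^{-xz}\,\dd z\cdot\int_{\Gamma_-}\frac{e^{xw}}{\Phi_\bb(w)}\,\dd w\equiv0 .
\]
Both factors are entire, so one of them vanishes identically.

Suppose it is the first. Multiply it by $e^{x\zeta}$ with $\re\zeta<0$, and integrate over $x>0$. It follows that the Cauchy integral $\int_{\Gamma_+}\Phi_\bb(z)(z-\zeta)^{-1}\dd z$ vanishes to the left of $\Gamma_+$. By the jump relation it equals $-2\pi\ii\,\Phi_\bb(\zeta)$ to the right. Thus $\Phi_\bb$ has no pole there, and it tends to $0$ as $\zeta\to+\infty$. But $\Phi_\bb$ either has a pole at $1/b_1$ or equals $e^{\zeta^3/3}$, a contradiction.

If it is the second, the same argument gives $1/\Phi_\bb(-y)\to0$ as $y\to+\infty$. This is also impossible, since $\ln(1+y)\ge y-y^2/2$ implies $0<\Phi_\bb(-y)\le1$.

Hence $\cF_\bb$ is a c.d.f., and it is strictly increasing by analyticity. Pointwise convergence of c.d.f.s to a continuous c.d.f. is uniform, so $\bb\mapsto\cF_\bb$ is continuous in the supremum norm. Compactness of $\mathcal B$ gives tightness. This proves part 2) of Theorem \ref{main}. Part 3) follows from \eqref{rate}, tightness, compactness, and the fact that every shape is a limit.

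\section{Proof of the Limits for Bounded $p$ or $\alpha$}\label{appBounded}

We use the following fact. Suppose that $y_1\ge y_2\ge\dots\ge0$ vary so that $y_i\to\bar y_i$ and $\sum_iy_i\to Y<\infty$. Then, locally uniformly in $z$,
\[
\prod_i(1+y_iz)\to e^{(Y-\sum_i\bar y_i)z}\prod_i(1+\bar y_iz).
\]
Indeed, $(1+y_iz)e^{-y_iz}=1+O(i^{-2})$, so dominated convergence applies.

In case 1), $q_i=\omega_i/(\omega_i+xp)$. Thus $pq_i\to\varpi_i/x$, $\sum_ipq_i\to1/x$ and $\prod_i(1-q_i)^p\to e^{-1/x}$. Replacing $z$ by $pz$ does not change a Toeplitz determinant, so the limit follows from \eqref{toeplitz}. In case 2), apply the fact to $y_i=\omega_i/(\omega_i+x)$ and to $y_i=\omega_i/x$.

Both limits are analytic in $x>0$. They tend to $1$ as $x\to\infty$, because $F(t;\bS)\ge\prod_i(1-q_i)^p\ge e^{-p\tr\bS/t}$. They also tend to $0$ as $x\to0$. In case 1) this follows from $|\mathcal T_\alpha[\phi]|\le\max_{|z|=\sqrt x}|\phi(z)|^\alpha\le e^{2\alpha/\sqrt x}$. In case 2) it follows from $\lm\ge(\bZ^\dagger\bS\bZ)_{11}/V_{11}$ and \eqref{smallball}.

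In case 3), put $\mathbf S=\sum_i\omega_i\mathbf g_i\mathbf g_i^\dagger$. By Lemma \ref{basic}, $N\lm/\tr\bS$ has the law of the largest eigenvalue of
\[
(\bV/N)^{-1/2}\mathbf S(\bV/N)^{-1/2}=\bI+(\mathbf S-\bV/N)+O_P(\epsilon N^{-1/2}).
\]
Here $(\mathbf S-\bV/N)/\epsilon$ is a weighted sum of independent copies of $\mathbf g\mathbf g^\dagger-\bI$, a matrix with the same covariance as $\mathbf G$. The weights are the $\omega_i/\epsilon\le i^{-1/2}$ and $N$ copies of $-1/(N\epsilon)=O(N^{-1/2})$, and their squares sum to one. Let $k\to\infty$ slowly enough. The first $k$ terms then converge in $L^2$ to $\sum_id_i(\mathbf g_i\mathbf g_i^\dagger-\bI)$. By Lindeberg's theorem, the sum of the others converges in law to $(1-\sum_id_i^2)^{1/2}\mathbf G$.

\section{Proof of the Detection Criteria}\label{appDetect}

We pass to subsequences freely. We may assume that each of $m,p,\alpha$ is constant or tends to infinity, that $\Lambda\to\Lambda_\infty\in[0,\infty]$, and that $P_D\to P_\infty$. Theorem \ref{detect} follows once we show that
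\begin{equation}\label{tri}
P_\infty=P_F\ \text{ if }\Lambda_\infty=0,\qquad P_F<P_\infty<1\ \text{ if }0<\Lambda_\infty<\infty,\qquad P_\infty=1\ \text{ if }\Lambda_\infty=\infty .
\end{equation}

\subsection{Bounded $M$}

By \eqref{sizes}, $\kappa_0\asymp1$, and $a_0$ and all the $a_i$ are bounded. So \eqref{gammac} gives
\begin{equation}\label{delta0}
\delta_0\asymp\gamma_c/m\asymp\big(1/m+1/(\alpha+1)\big)^{1/2}.
\end{equation}
Differentiating \eqref{Tdef} at its minimizer, and using $a_i(1+a_i)=\sigma_iu_*(1+a_i)^2$, we find
\[
\frac{\partial\ln t_*}{\partial\ln\sigma_i}=\frac{a_i(1+a_i)}{A_1+A_2}\asymp\frac{\sigma_i}{\tr\bS}.
\]
Integration along the segment from $\bI$ to $\bS$ gives $\ln(t_*/t_0)\asymp\ln(1+\bar\gamma)$. Since $\delta_0$ is bounded, $\Lambda$ tends to $0$ or to $\infty$ exactly when $\bar\gamma/\delta_0$ does. By \eqref{delta0}, $\bar\gamma/\delta_0$ has the order of the alternative index in Theorem \ref{detect}.

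Apply Theorem \ref{bounded} with $\bS=\bI$. After centering, $(\ln\lm)/\delta_0$ converges along a subsequence to a law whose c.d.f. $Q$ is continuous and strictly increasing on $\mathbb R$. For constant $\alpha$, this follows from the analyticity of the limits. For $\alpha\to\infty$, the limit is an affine image of $\ln\lm(\bZ^\dagger\bZ)$ if $m$ is constant, and of $\lm(\mathbf G)$ if $m\to\infty$. Hence, uniformly in $y$,
\[
F(t_{\rm th}e^{-y\delta_0};\bI)\to Q(x_0-y),\qquad\text{where }Q(x_0)=1-P_F .
\]
Now \eqref{c1} gives $P_\infty>P_F$ if $\bar\gamma/\delta_0\ge c$. Letting $\varepsilon\to0$, it gives $P_\infty=1$ if $\bar\gamma/\delta_0\to\infty$. In the other direction, use \eqref{c2} if $p$ is constant. If $\alpha$ is constant, use \eqref{c3} with $t_{\rm th}\asymp mp$ and $\delta_0\asymp1$. In both cases $P_\infty<1$ if $\bar\gamma/\delta_0$ is bounded, and $P_\infty\le P_F$ if $\bar\gamma/\delta_0\to0$. Since $P_D\ge P_F$ always, this proves \eqref{tri}.

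\subsection{A Local Expansion for $M\to\infty$}

Now $\kappa_0\to\infty$ and $\delta_0\to0$. Put $b_0=a_0/\kappa_0\le m^{-1/3}$. For $0<u<1/\sigma_1$, write $u=u_0(1+\xi)$ and $\zeta=\kappa_0\xi$, and define
\[
E(u)=A(u)-\frac{mu}{1-u},\qquad R(u)=\frac{\zeta^2}{1-b_0\zeta}+\frac{E(u)}{\kappa_0},\qquad y(u)=\frac{T(u)-t_0}{\delta_0t_0}.
\]
All three are nonnegative, $y$ being defined on the domain of $T$, and $\Lambda=\min y$. By \eqref{fprime} and \eqref{fT} for $\bS=\bI$,
\begin{equation}\label{excess}
p+A(u)-\frac{Nt_0u}{1+t_0u}=\frac{\kappa_0\zeta^2}{(1+\tau_0\xi)(1-b_0\zeta)}+E(u).
\end{equation}
On the domain of $T$, the second identity in \eqref{fT} turns this into
\begin{equation}\label{exacty}
\frac{y(1+\xi)}{1+\tau_0\xi+\tau_0\delta_0y(1+\xi)}=\frac{\zeta^2}{1-b_0\zeta}+(1+\tau_0\xi)\frac{E(u)}{\kappa_0}.
\end{equation}
We claim that, for any choice of $u$ along the sequence,
\begin{equation}\label{local}
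\text{if $y(u)$ or $R(u)$ is bounded, then $\zeta$ is bounded and $y(u)=R(u)+o(1)$.}
\end{equation}
If $y$ is bounded, \eqref{exacty} gives $\zeta^2/(1+|\zeta|)\le y$ for $\zeta<0$, and $\zeta^2\le y(1+\zeta/\kappa_0)$ for $\zeta\ge0$. So $\zeta$ is bounded, $\xi\to0$, and the claim follows. If $R$ is bounded, then so is $\zeta$, and \eqref{excess} gives
\[
\alpha-A(u)=\frac{N(1-\tau_0)}{1+\tau_0\xi}-O(\kappa_0).
\]
This is eventually positive, because $N(1-\tau_0)\ge\kappa_0/\delta_0$. So $u$ lies in the domain of $T$, and solving \eqref{exacty} for $y$ proves the claim.

Suppose that $\Lambda$ is bounded, and take $u=u_*$. Then $\zeta=O(1)$ and $E=O(\kappa_0)$. Since $t_*u_*\sim t_0u_0$, we have $\tau\sim\tau_0$ and $1-\tau\sim1-\tau_0$. Therefore $\delta/\delta_0\sim\kappa/\kappa_0$. Write
\[
a_i=\bar a+\kappa_0h_i,\qquad\bar a=\frac{u_*}{1-u_*}=\frac{a_0(1+\xi)}{1-b_0\zeta},\qquad h_i\ge0,\qquad\sum_ih_i=\frac E{\kappa_0}=O(1).
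\]
Substituting into $\kappa^3=\sum_ia_i(a_i+1)(a_i+\tau)$ gives three conclusions.
\begin{itemize}
\item[(a)] We always have $\bar a\ge ca_0$, and hence $\delta\ge c\delta_0$.
\item[(b)] If $\Lambda\to0$, then $\zeta\to0$ and $\sum_ih_i\to0$. So $\delta\sim\delta_0$, and the difference between the shapes under the two hypotheses tends to zero.
\item[(c)] If $m\to\infty$, then $\bar a\sim a_0$ and $1+\bar a=o(\kappa_0)$. So $(\delta/\delta_0)^3=1+\sum_ih_i^3+o(1)$, and $b_i=h_i\delta_0/\delta+o(1)$ for $i\ge1$.
\end{itemize}

\subsection{One Signal in the Critical Window}

For one signal, put $w=\kappa_0(\gamma_c-\gamma)/(1+\gamma)$ and $w_0=1/b_0\ge m^{1/3}$. The condition $\sigma_1u<1$ means $\zeta<w$, and
\begin{equation}\label{rankone}
\frac{\sigma_1u}{1-\sigma_1u}=\frac{\kappa_0(1+\xi)}{w-\zeta},\qquad\frac{E(u)}{\kappa_0}=(1+\xi)\Big(\frac1{w-\zeta}-\frac1{w_0-\zeta}\Big).
\end{equation}
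Let $m,M\to\infty$ and $w\to w_\infty\in\mathbb R$. There is a unique $h>0$ with $w_\infty=1/h-h^2/2$. The function $\zeta^2+1/(w_\infty-\zeta)$ has its unique minimum over $\zeta<w_\infty$ at $\zeta=-h^2/2$. By \eqref{local}, $\Lambda\to h+h^4/4$ and $h_1\to h$. Conclusion (c) and Theorem \ref{main} now give, uniformly in $x$,
\begin{equation}\label{window}
F(t_0(1+\delta_0x);\bS)\to B(x;h).
\end{equation}

We shall need the strict inequality
\begin{equation}\label{strict}
B(x;h)<\cF_{\mathbf 0}(x)\qquad\text{for all }x\in\mathbb R,\ h>0 .
\end{equation}
Every $h>0$ occurs in \eqref{window}, for example along $m=p=\alpha\to\infty$. So, by Lemma \ref{basic}, $B(x;h)$ is nonincreasing in $h$ and at most $\cF_{\mathbf 0}(x)$. It is analytic in $h>0$, because for $0<b_1<1$ the cubic term of $\ln\Phi_\bb$ still dominates on $\Gamma_\pm$ after a small complex change of $b_1$ and $x$. By \eqref{bbp} and tightness, it tends to $0$ as $h\to\infty$. Equality in \eqref{strict} would make it equal to $\cF_{\mathbf 0}(x)>0$ on $(0,h]$, and hence for all $h$. This is a contradiction.

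\subsection{Proof of \eqref{tri} for $M\to\infty$}

We may assume that the null shape converges to some $\bb^\circ$. By Theorem \ref{main}, $t_{\rm th}=t_0(1+\delta_0(x_0+o(1)))$, where $\cF_{\bb^\circ}(x_0)=1-P_F$. Also, with $\bb$ the shape under $\mathcal H_1$,
\begin{equation}\label{power}
1-P_D=\cF_\bb\Big(\frac{\delta_0t_0}{\delta t_*}\big(x_0-\Lambda+o(1)\big)\Big)+o(1).
\end{equation}

\emph{The case $\Lambda_\infty=\infty$.} By \eqref{power} and tightness, it suffices to show that $(t_*-t_0)/(\delta t_*)\to\infty$. Suppose that this ratio stays below some $C$ along a subsequence. Put $t'=2t_0-t_*=t_0(1-\delta_0\Lambda)$. Then $F(t';\bI)\to0$. On the other hand $t'\ge t_*(1-2C\delta)$, so $\liminf F(t';\bS)\ge\min_{\bb\in\mathcal B}\cF_\bb(-2C)>0$. This contradicts $F(t';\bS)\le F(t';\bI)$.

\emph{The case $\Lambda_\infty=0$.} Conclusion (b) and \eqref{power} give $P_\infty=P_F$.

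\emph{The case $0<\Lambda_\infty<\infty$.} By (a), the argument of $\cF_\bb$ in \eqref{power} is bounded, so $P_\infty<1$. To see that $P_\infty>P_F$, we distinguish three possibilities.
\begin{itemize}
\item Let $m$ be constant. Since $t_*$ is monotone and homogeneous in $\bS$, we have $t_*\le\sigma_1t_0$. Thus $\bar\gamma\ge(\sigma_1-1)/m\ge c\delta_0$. Apply \eqref{c1} and the strict monotonicity of $\cF_{\bb^\circ}$.
\item Let $m\to\infty$ and $h_1\to0$. Then $\bb^\circ=\mathbf 0$ and $\sum_ih_i^3\to0$. By (c) and \eqref{power}, $1-P_\infty=\cF_{\mathbf 0}(x_0-\Lambda_\infty)<\cF_{\mathbf 0}(x_0)$.
\item Let $m\to\infty$ and $h_1\ge c$. Then $a_1\asymp\kappa_0$. By the first identity in \eqref{rankone}, the value of $w$ for $\gamma=\sigma_1-1$ is bounded, and we may assume that it converges. Replacing $\sigma_2,\ldots,\sigma_m$ by $1$ cannot increase $P_D$. So \eqref{window} and \eqref{strict} give $P_\infty>P_F$.
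\end{itemize}
This completes the proof of Theorem \ref{detect}.

\subsection{Proof of Corollary \ref{one}}

If $M$ is bounded, then $\gamma_c\ge M^{-1/2}$, so $\Delta\asymp\gamma_c$. By \eqref{delta0}, $\bar\gamma/\delta_0\asymp\gamma/\gamma_c$, and both equivalences follow.

Let $M\to\infty$. By \eqref{gammac}, $\Delta\asymp(1+\gamma_c)/\kappa_0$. If $w\to-\infty$, no admissible $\zeta$ is bounded, and $\Lambda\to\infty$ by \eqref{local}. If $w\ge-C$, the choice $\zeta=-C-1$ in \eqref{rankone} shows that $\Lambda$ is bounded. Put $w'=\kappa_0(\gamma-\gamma_c)/(1+\gamma_c)$. Then $w=-w'/(1+w'/\kappa_0)$, so $w\to-\infty$ exactly when $w'\to+\infty$. This is the first equivalence.

Next, \eqref{local} and \eqref{rankone} show that $\Lambda\to0$ exactly when $w>0$ eventually and
\[
\frac1w-\frac1{w_0}=\frac{\gamma(1+\gamma_c)}{\kappa_0\gamma_c(\gamma_c-\gamma)}\to0 .
\]
For sufficiency, take $\zeta=0$. For necessity, use that $\zeta\to0$ at $u_*$ and that $w_0\ge1$. This is the second equivalence. The limiting ROC follows from \eqref{window}.

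\end{document}
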